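\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbb R}}
\def\G{\mathcal G}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\title[Singular solutions and point interactions: a short proof]{A short proof of the equivalence between singular solutions and point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61, 35A21, 35Q40, 81Q10}
\keywords{Isolated singularities, point interactions, resolvent formula, 3G inequality}

\begin{document}

\begin{abstract}
Boni, Noja and Scandone have shown that, in dimensions two and three, the decaying solutions of $(-\Delta+\lambda)u=\pm|u|^{p-1}u$ with a Green-type isolated singularity coincide with the solutions of the same equation for a Laplacian with a point interaction. We give a short proof of their result, in both the Trace and the Free Regime, with the original hypotheses and all the original conclusions. We do not invoke the Brezis--Lions lemma or the description of the fractional Sobolev spaces adapted to the interaction, and we do not iterate on integrability exponents. These three steps are replaced by a flux identity, one resolvent estimate, and the triangle inequality for the Newton kernel.
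\end{abstract}

\maketitle

\section{Introduction}
This paper is about the real-valued solutions of
\begin{equation}\label{eq:sing}
(-\Delta+\lambda)u=\sigma|u|^{p-1}u\quad\text{in }\R^d\setminus\{0\},
\end{equation}
where $d\in\{2,3\}$, $\lambda>0$, $\sigma=1$ (source) or $\sigma=-1$ (absorption), and
\begin{equation*}
1<p<p_*,\qquad p_*:=\begin{cases}\infty&d=2,\\ 3&d=3.\end{cases}
\end{equation*}
These assumptions are in force throughout. For such exponents a solution may blow up at the origin like a multiple of the Green function of $-\Delta+\lambda$. Positive solutions with this behavior have been studied since the work of Lions \cite{Lions} and Brezis and Lions \cite{BL}; see \cite{Veron} for the classical theory.

The same profile occurs in the domain of the Laplacian with a \emph{point interaction} $-\Delta_\alpha$, a self-adjoint extension of the Laplacian on test functions supported away from the origin \cite{AGHH}. Links between the two subjects appear in \cite{CC,CFN}. Boni, Noja and Scandone \cite{BNS} turned them into an equivalence, valid also for sign-changing solutions, between \eqref{eq:sing} and
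\begin{equation}\label{eq:point}
(-\Delta_\alpha+\lambda)u=\sigma|u|^{p-1}u.
\end{equation}
Their result has two parts. In the \emph{Trace Regime} $p+1<p_*$, a singular solution selects one value of $\alpha$ and is a critical point of the corresponding action. In the \emph{Free Regime} $d=3$, $2\le p<3$, it solves \eqref{eq:point}, in a weaker sense, for all real $\alpha$.

Our purpose is to give a simpler proof of both parts, stated below as Theorems \ref{th:trace} and \ref{th:free}. We read all the conclusions directly from the integral form of the equation. Apart from the definition of $-\Delta_\alpha$ and of its quadratic form, the proof uses only textbook tools, chiefly the inequalities of H\"older, Young and Sobolev, interior regularity for the Poisson equation, and the spectral theorem.

\subsection*{Structure of the paper}
Section \ref{sec:main} contains the definitions, the two theorems, and a comparison with earlier arguments. The proofs occupy Section \ref{sec:proofs}, and Section \ref{sec:remarks} adds two comments. Appendix \ref{app} verifies an inclusion that is needed only to formulate Theorem \ref{th:free}.

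\subsection*{Notation}
\begin{itemize}
\item[-] $L:=-\Delta+\lambda$ and $N(t):=\sigma|t|^{p-1}t$.
\item[-] $B_R$ is the ball of radius $R$ about the origin, and $B_R^*:=B_R\setminus\{0\}$.
\item[-] $\|\cdot\|_r$ is the norm of $L^r=L^r(\R^d)$, $r'$ is the conjugate exponent, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2$. Continuous representatives are chosen wherever they exist.
\item[-] $X\lesssim Y$ stands for $X\le CY$. The constant may depend on the parameters and on the solution under consideration.
\item[-] $\Gamma(x):=-\frac1{2\pi}\ln|x|$ if $d=2$, and $\Gamma(x):=\frac1{4\pi|x|}$ if $d=3$.
\end{itemize}

\section{Main results}\label{sec:main}

\subsection{Point interactions}
For $\omega>0$ let $\G_\omega:=(-\Delta+\omega)^{-1}\delta$. This function is positive, radial and exponentially decaying, and $\G_\omega/\Gamma\to1$ at the origin. Hence
\begin{equation}\label{eq:Lr}
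\G_\omega\in L^r\quad\text{for }1\le r<p_*.
\end{equation}
If $d=3$, then $\G_\omega(x)=e^{-\sqrt\omega|x|}\Gamma(x)$. The operator $L$ is invertible on tempered distributions, and $L^{-1}g=\G_\lambda*g$ for $g$ in any $L^r$.

We take the following definitions from \cite[Chapters I.1 and I.5]{AGHH}, with the normalization of \cite{BNS}. For $\alpha\in\R$ put
\begin{equation*}
\beta_\alpha(\omega):=\begin{cases}
\alpha+\frac1{2\pi}\big(\gamma+\ln\frac{\sqrt\omega}2\big)&d=2,\\[0.2em]
\alpha+\frac{\sqrt\omega}{4\pi}&d=3,
\end{cases}
\end{equation*}
where $\gamma$ is Euler's constant. The self-adjoint operator $-\Delta_\alpha$ on $L^2$ is given by
\begin{equation}\label{eq:domain}
\begin{gathered}
\mathcal D(-\Delta_\alpha)=\big\{\varphi+\kappa\G_\omega:\ \varphi\in H^2,\ \kappa\in\R,\ \varphi(0)=\beta_\alpha(\omega)\kappa\big\},\\
(-\Delta_\alpha+\omega)(\varphi+\kappa\G_\omega)=(-\Delta+\omega)\varphi.
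\end{gathered}
\end{equation}
Neither the operator nor the \emph{charge} $\kappa$ depends on $\omega>0$. We write $-\Delta_\infty$ for the free Laplacian, $\overline\R:=\R\cup\{\infty\}$, and $-\lambda_\alpha\in(-\infty,0]$ for the bottom of the spectrum of $-\Delta_\alpha$. For $\alpha\in\R$, $\omega>\lambda_\alpha$ and $w\in L^2$, \eqref{eq:domain} gives Krein's formula
\begin{equation}\label{eq:krein}
(-\Delta_\alpha+\omega)^{-1}w=\G_\omega*w+\frac{\langle\G_\omega,w\rangle}{\beta_\alpha(\omega)}\,\G_\omega.
\end{equation}

For $s\ge0$, $H^s_\alpha$ denotes the domain of $(1+\lambda_\alpha-\Delta_\alpha)^{s/2}$, and $H^{-s}_\alpha$ its dual. In particular $H^1_\alpha$ is the domain of the quadratic form $\mathcal Q_\alpha$ of $-\Delta_\alpha$. For $\alpha\in\R$ it consists of all $u=f+q\G_\lambda$ with $f\in H^1$ and $q\in\R$, and
\begin{equation*}
\mathcal Q_\alpha(u)+\lambda\|u\|_2^2=\|\nabla f\|_2^2+\lambda\|f\|_2^2+\beta_\alpha(\lambda)q^2.
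\end{equation*}
If $p+1<p_*$, then $H^1_\alpha\hookrightarrow L^{p+1}$ by \eqref{eq:Lr}, and the action
\begin{equation*}
S_{\lambda,\alpha}(u):=\tfrac12\big(\mathcal Q_\alpha(u)+\lambda\|u\|_2^2\big)-\tfrac\sigma{p+1}\|u\|_{p+1}^{p+1}
\end{equation*}
is of class $\mathcal C^1$ on $H^1_\alpha$. Its derivative in the direction $v=\varphi+\kappa\G_\lambda$ is
\begin{equation}\label{eq:dS}
S'_{\lambda,\alpha}(u)v=\int(\nabla f\cdot\nabla\varphi+\lambda f\varphi)+\beta_\alpha(\lambda)q\kappa-\int N(u)v.
\end{equation}
For $\alpha=\infty$ one has $q=\kappa=0$, and the terms containing $\beta_\alpha$ are omitted.

\subsection{The equivalence}
We call $u$ an \emph{admissible solution} if $u\in\mathcal C^2(\R^d\setminus\{0\})$ solves \eqref{eq:sing}, tends to $0$ at infinity, and satisfies, for some $c,R>0$,
\begin{equation}\label{eq:bound}
\begin{cases}
u\ge-c\,\G_\lambda\ \text{ in }B_R^*&\text{if }\sigma=1,\\
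|u|\le c\,\G_\lambda\ \text{ in }B_R^*&\text{if }\sigma=-1.
\end{cases}
\end{equation}
Note that no upper bound is assumed in the source case.

Equation \eqref{eq:point} occurs in two senses, which we spell out. If $u\in H^s_\alpha$ and $0\le s\le2$, then $(-\Delta_\alpha+\lambda)u$ is the continuous functional on $H^{2-s}_\alpha$ that equals $v\mapsto\langle u,(-\Delta_\alpha+\lambda)v\rangle$ on the dense subspace $\mathcal D(-\Delta_\alpha)$. So \eqref{eq:point} \emph{holds in $H^{s-2}_\alpha$} exactly when
\begin{equation}\label{eq:senseA}
\langle u,(-\Delta_\alpha+\lambda)v\rangle=\int N(u)v\qquad\text{for all }v\in\mathcal D(-\Delta_\alpha).
\end{equation}
For $s>2$, the identity in $H^{s-2}_\alpha\subset L^2$ of course implies \eqref{eq:senseA}.

If $d=3$ and $\frac12<s\le2$, the same functional can be restricted to $H^{2-s}\hookrightarrow H^{2-s}_\alpha$ (Appendix \ref{app}), and so defines an element of $H^{s-2}$. Since $2-s<\frac32$, the space $\mathcal C_0^\infty(\R^3\setminus\{0\})$ is dense in $H^{2-s}$, and on it $-\Delta_\alpha$ acts as $-\Delta$. So \eqref{eq:point} \emph{holds in $H^{s-2}$} exactly when
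\begin{equation}\label{eq:senseB}
N(u)\in L^1_{\mathrm{loc}}(\R^3)\cap H^{s-2}\quad\text{and}\quad Lu=N(u)\ \text{ in }\mathcal D'(\R^3\setminus\{0\}).
\end{equation}

The next two statements are Theorems 2.3 and 2.4 of \cite{BNS}.

\begin{theorem}[Trace Regime]\label{th:trace}
Suppose that $d=2$ and $p>1$, or that $d=3$ and $1<p<2$. Then these three properties are equivalent:
\begin{itemize}
\item[(i)] $u$ is an admissible solution;
\item[(ii)] for some $\alpha\in\overline\R$ and $s>\frac d2$, $u\in H^s_\alpha$ and \eqref{eq:point} holds in $H^{s-2}_\alpha$;
\item[(iii)] for some $\alpha\in\overline\R$, $u\in H^1_\alpha$ and $S'_{\lambda,\alpha}(u)=0$.
\end{itemize}
When they hold, the limit
\begin{equation}\label{eq:q}
q=\lim_{x\to0}\frac{u(x)}{\G_\lambda(x)}\in\R
\end{equation}
exists, and $f:=u-q\G_\lambda$ is continuous on $\R^d$. The function $u$ has a $\mathcal C^2$ extension to $\R^d$ precisely when $q=0$, and then $u\in H^2$. For $q\ne0$, the only possible $\alpha$ in (ii) and (iii) is the real number given by
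\begin{equation}\label{eq:bc}
\beta_\alpha(\lambda)q=f(0).
\end{equation}
\end{theorem}

\begin{theorem}[Free Regime]\label{th:free}
Suppose that $d=3$ and $2\le p<3$. Then these two properties are equivalent:
\begin{itemize}
\item[(i)] $u$ is an admissible solution;
\item[(ii)] for some $\alpha\in\overline\R$ and $s\in(\frac12,2]$, $u\in H^s_\alpha$ and \eqref{eq:point} holds in $H^{s-2}$.
\end{itemize}
When they hold, the limit \eqref{eq:q} exists, and (ii) is true for all $\alpha\in\R$ and all $s\in(\frac12,\frac72-p)$. The function $u$ has a $\mathcal C^2$ extension to $\R^3$ precisely when $q=0$, and then $u\in H^2$. Finally, $f:=u-q\G_\lambda$ satisfies
\begin{equation}\label{eq:second}
\lim_{x\to0}\frac{f(x)}{\Psi(x)}=\frac{\sigma|q|^{p-1}q}{(4\pi)^p},\qquad
\Psi(x):=\begin{cases}-\ln|x|&p=2,\\[0.2em] \dfrac{|x|^{2-p}}{(p-2)(3-p)}&2<p<3.\end{cases}
\end{equation}
In particular, $f$ is unbounded at the origin if $q\neq0$.
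\end{theorem}

In \cite{BNS} the limit in \eqref{eq:second} is stated to be finite and non-zero for $q\ne0$. Its value comes out of our argument at no extra cost.

\subsection{Comparison with earlier arguments}
Both the proof in \cite{BNS} and ours pass through the integral equation
\begin{equation}\label{eq:int}
u=q\G_\lambda+f,\qquad f=\G_\lambda*N(u),
\end{equation}
and both obtain decay at infinity from the usual exponential barrier. They differ in the three main steps.\par\smallskip

\underline{Reaching the integral equation.} In \cite{BNS} this rests on an extension of the Brezis--Lions lemma \cite{BL} to sign-changing functions, proved in an appendix. We observe that the whole of $-\Delta u=N(u)-\lambda u$ has an integrable negative part near the origin. The term $\lambda u$ then needs no separate treatment, and a single limit controls both $u$ and $\Delta u$. The use of spherical means and of rescaled test functions is taken from \cite{BL}.\par\smallskip

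\underline{Membership in $H^s_\alpha$.} In \cite{BNS} this follows from Calder\'on--Zygmund estimates and from the description of the spaces $H^s_\alpha$ by Georgiev, Michelangeli and Scandone \cite{GMS} and by Georgiev and Rastrelli \cite{GR}. A further lemma identifies the action of $-\Delta_\alpha$ on these spaces. Since the theorems involve only open ranges of $s$, it is enough to bound the tail of the spectral measure of $u$, and scaling in \eqref{eq:krein} does this for both regimes at once. The resolvent formula also underlies \cite{GMS,GR}, and measuring fractional regularity by resolvent decay is a standard device of interpolation theory \cite{Komatsu}.\par\smallskip

\underline{Behavior at the origin for $p\ge2$, $d=3$.} In \cite{BNS} an iteration modeled on \cite{NS} splits $f$ into a bounded part and a radial part, and the latter is estimated by the radial Sobolev inequality of \cite{CO}. A second round of estimates yields the leading term of $f$. We treat $|u|^{p-1}$ as a potential and obtain $|u|\lesssim1+|q|\Gamma$ in one step. The tool is the simplest case of the \emph{3G inequality} from the linear theory of Kato-class potentials \cite{CFZ,CZ}. Truncating a potential to make it small is a familiar idea, used for instance in \cite{BK}.\par\smallskip

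The derivation of \eqref{eq:bc} by testing the equation with $\G_\lambda$ is well known. See \cite[Remark 3.7]{BNS} and, for related statements on weak solutions, \cite{FOR} and \cite[Lemma 2.4]{BMPS}.

\section{Proofs of the main results}\label{sec:proofs}
We shall use two standard facts.
\begin{itemize}
\item[(A)] If $1<r<\infty$, the convolution of a function in $L^r$ with a function in $L^{r'}$ is continuous and tends to $0$ at infinity.
\item[(B)] A locally bounded distributional solution of $Lu=N(u)$ in an open set is of class $\mathcal C^2$ there. Indeed, $\Delta u\in L^\infty_{\mathrm{loc}}$ gives $u\in\mathcal C^1$, and then $\Delta u\in\mathcal C^1$ gives $u\in\mathcal C^2$ \cite[Lemmas 4.1 and 4.2]{GT}.
\end{itemize}

\subsection{The integral equation}
We begin with a criterion that excludes derivatives of the Dirac mass.

\begin{lemma}\label{le:dirac}
Let $u,g\in L^1_{\mathrm{loc}}(\R^d)$ satisfy $Lu=g$ in $\mathcal D'(\R^d\setminus\{0\})$, and suppose that $\int_{B_\eps}|u|=o(\eps)$ as $\eps\to0$. Then $Lu=g+q\delta$ in $\mathcal D'(\R^d)$ for some $q\in\R$.
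\end{lemma}

\begin{proof}
The distribution $\Lambda:=Lu-g$ is supported at the origin. Fix $\eta\in\mathcal C_0^\infty(B_1)$ equal to $1$ near $0$. Given a test function $\varphi$ with $\varphi(0)=0$, put $\varphi_\eps:=\varphi\,\eta(\cdot/\eps)$. Then $|\varphi_\eps|\lesssim\eps$ and $|L\varphi_\eps|\lesssim\eps^{-1}$, so
\begin{equation*}
|\Lambda(\varphi)|=|\Lambda(\varphi_\eps)|\lesssim\frac1\eps\int_{B_\eps}|u|+\eps\int_{B_\eps}|g|\longrightarrow0.
\end{equation*}
Thus $\Lambda$ vanishes on the kernel of $\delta$, and is a multiple of $\delta$.
\end{proof}

\begin{proposition}\label{pr:int}
Every admissible solution belongs to $L^p$ and satisfies \eqref{eq:int} for some $q\in\R$.
\end{proposition}

\begin{proof}
\emph{Step 1: near the origin.} We claim that
\begin{equation}\label{eq:local}
u\in L^p(B_R),\qquad\int_{B_\eps}|u|\lesssim\int_{B_\eps}\G_\lambda=o(\eps).
\end{equation}
For $\sigma=-1$ this is immediate from \eqref{eq:bound} and \eqref{eq:Lr}. Let $\sigma=1$, and put $F:=-\Delta u=|u|^{p-1}u-\lambda u$ on $B_R^*$. Where $u\ge0$, the function $F$ is bounded below because $p>1$. Where $u<0$, we have $F\ge-c^p\G_\lambda^p$. So the negative part of $F$ is integrable.

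Let $\bar u(r)$ be the mean of $u$ over $\partial B_r$. As $\Gamma'(r)=-|\partial B_r|^{-1}$, the divergence theorem gives
\begin{equation*}
\frac{\bar u'(r)}{\Gamma'(r)}=-\int_{\partial B_r}\partial_\nu u=-\int_{\partial B_R}\partial_\nu u-\int_{B_R\setminus B_r}F.
\end{equation*}
As $r\to0$, the right-hand side has a limit $\ell\in[-\infty,\infty)$, which is finite if and only if $F\in L^1(B_R)$. Since $\Gamma(r)\to\infty$, l'H\^opital's rule shows that $\bar u/\Gamma\to\ell$, and then \eqref{eq:bound} forces $\ell\ge-c$. Hence $F\in L^1(B_R)$ and $\bar u=O(\G_\lambda)$. Now \eqref{eq:local} follows from the inequalities $|u|^p\le2|F|+C$ and $|u|\le u+2c\,\G_\lambda$.\par\smallskip

\emph{Step 2: near infinity.} Choose $\rho$ so that $a:=\lambda-\sigma|u|^{p-1}\ge\lambda/2$ for $|x|\ge\rho$. Let $w:=Ke^{-\sqrt{\lambda/2}\,|x|}$, with $K$ so large that $w\ge|u|$ on $\partial B_\rho$. Outside $B_\rho$ we have $(-\Delta+a)(w\pm u)\ge0$, so $w\pm u$ has no negative interior minimum. Since $w\pm u$ vanishes at infinity, $|u|\le w$ for $|x|\ge\rho$.\par\smallskip

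\emph{Step 3: conclusion.} The first two steps give $u\in L^p$, that is, $N(u)\in L^1$. Lemma \ref{le:dirac} gives $Lu=N(u)+q\delta$. Both sides are tempered, and applying $L^{-1}$ yields \eqref{eq:int}.
\end{proof}

By \eqref{eq:Lr} and Young's inequality, every solution $u\in L^p$ of \eqref{eq:int} satisfies
\begin{equation}\label{eq:young}
u\in L^r\ \text{ for }1\le r<p_*,\qquad N(u)\in L^r\ \text{ for }1\le r<p_*/p.
\end{equation}
If in addition $u$ is bounded and $q=0$, then $Lu=N(u)\in L^2$ on all of $\R^d$. With (B), we obtain for such solutions
\begin{equation}\label{eq:regular}
u\in L^\infty,\ q=0\quad\Longrightarrow\quad u\in H^2\cap\mathcal C^2(\R^d).
\end{equation}

\subsection{A resolvent estimate}
The following linear lemma carries us from \eqref{eq:int} to the operator $-\Delta_\alpha$. The two alternatives in (ii) correspond to the two regimes.

\begin{lemma}\label{le:res}
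Let $\alpha,q\in\R$, $g\in L^1$, and $u:=q\G_\lambda+\G_\lambda*g\in L^2$.
\begin{itemize}
\item[(i)] For $v=\varphi+\kappa\G_\lambda\in\mathcal D(-\Delta_\alpha)$, decomposed as in \eqref{eq:domain},
\begin{equation}\label{eq:green}
\langle u,(-\Delta_\alpha+\lambda)v\rangle=\beta_\alpha(\lambda)q\kappa+\int g\varphi.
\end{equation}
\item[(ii)] Let $d=3$ and $g\in L^r$. Assume either that $1<r<\frac32$, or that $\frac32<r\le2$ and $\beta_\alpha(\lambda)q=\int\G_\lambda g$. Then $u\in H^s_\alpha$ for $0\le s<\tau:=\frac72-\frac3r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $(-\Delta_\alpha+\lambda)v=L\varphi$ and $\G_\lambda*L\varphi=\varphi$. By Fubini's theorem the left-hand side of \eqref{eq:green} equals $q\varphi(0)+\int g\varphi$, and $\varphi(0)=\beta_\alpha(\lambda)\kappa$.\par\smallskip

(ii) Let $\omega=k^2$ be large and $w\in L^2$. By \eqref{eq:krein}, $v:=(-\Delta_\alpha+\omega)^{-1}w$ equals $\varphi+\kappa\G_\lambda$ with
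\begin{equation*}
\kappa=\frac{\langle\G_\omega,w\rangle}{\beta_\alpha(\omega)},\qquad\varphi=\G_\omega*w-\kappa(\G_\lambda-\G_\omega).
\end{equation*}
Insert this in \eqref{eq:green}. The operator $P_\omega:=(-\Delta_\alpha+\lambda)(-\Delta_\alpha+\omega)^{-1}$ is bounded and symmetric, and $w$ is arbitrary, so
\begin{equation}\label{eq:P}
P_\omega u=\G_\omega*g+\frac{b}{\beta_\alpha(\omega)}\,\G_\omega,\qquad b:=\beta_\alpha(\lambda)q-\int(\G_\lambda-\G_\omega)g.
\end{equation}

The dilation $h\mapsto k\,h(k\,\cdot)$ maps $\G_1$ to $\G_\omega$, fixes $\Gamma$, and multiplies the $L^m$ norm by $k^{1-3/m}$. Hence $\|\G_\omega\|_2/\beta_\alpha(\omega)\lesssim k^{-3/2}$, and Young's inequality with $\frac1m=\frac32-\frac1r\in(\frac12,1]$ gives
\begin{equation*}
\|\G_\omega*g\|_2\le\|\G_\omega\|_m\|g\|_r\lesssim k^{-\tau}.
\end{equation*}
H\"older's inequality gives $|b|\lesssim k^{1-3/r'}=k^{3/2-\tau}$ under either assumption:
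\begin{itemize}
\item[-] if $r>\frac32$, then $b=\int\G_\omega g$, and $\G_1\in L^{r'}$ because $r'<3$;
\item[-] if $r<\frac32$, then $0\le\G_\lambda-\G_\omega\le\Gamma-\G_\omega$, and $\Gamma-\G_1\in L^{r'}$ because $r'>3$; the constant $\beta_\alpha(\lambda)q$ is absorbed since $1-3/r'>0$.
\end{itemize}
Altogether $\|P_\omega u\|_2\lesssim k^{-\tau}$.

Let $\mu_u$ be the spectral measure of $u$ for $-\Delta_\alpha$. Since $\frac{t+\lambda}{t+\omega}\ge\frac12$ for $t\ge\omega$,
\begin{equation*}
\mu_u\big([\omega,\infty)\big)\le4\|P_\omega u\|_2^2\lesssim\omega^{-\tau}.
\end{equation*}
Therefore $\int(1+\lambda_\alpha+t)^s\,d\mu_u(t)<\infty$ for $0\le s<\tau$, which is the assertion.
\end{proof}

\subsection{The Trace Regime}
This is the regime in which $\G_\lambda\in L^{p+1}$. If $u\in L^{p+1}$ solves \eqref{eq:int}, then $N(u)\in L^{(p+1)'}$, and (A) shows that
\begin{equation}\label{eq:cont}
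f\in\mathcal C(\R^d),\qquad\lim_{|x|\to\infty}f(x)=0,\qquad f(0)=\int\G_\lambda N(u).
\end{equation}
In particular the coefficient $q$ in \eqref{eq:int} is the limit \eqref{eq:q}, so $q$ and $f$ are determined by $u$.

\begin{proof}[Proof of Theorem \ref{th:trace}]
\emph{(i)$\Rightarrow$(ii).} By Proposition \ref{pr:int} and \eqref{eq:young}, $u$ lies in $L^p\cap L^{p+1}$ and solves \eqref{eq:int}, so \eqref{eq:cont} holds. If $q=0$, then $u=f$ is bounded. By \eqref{eq:regular} it belongs to $H^2\cap\mathcal C^2(\R^d)$, and (ii) holds with $\alpha=\infty$ and $s=2$.

If $q\ne0$, define $\alpha\in\R$ by \eqref{eq:bc}. Then $\beta_\alpha(\lambda)q=\int\G_\lambda N(u)$, and \eqref{eq:green} with $g=N(u)$ becomes \eqref{eq:senseA}. When $d=2$, we have $N(u)\in L^2$, so $f\in H^2$ and $u\in\mathcal D(-\Delta_\alpha)=H^2_\alpha$. When $d=3$, Lemma \ref{le:res}(ii) with $r=\frac{p+1}p\in(\frac32,2)$ gives $u\in H^s_\alpha$ for some $s\in(\frac32,2)$.\par\smallskip

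\emph{(ii)$\Rightarrow$(iii), with the same $\alpha$.} Since $s>1$, we have $u\in H^1_\alpha$. By \eqref{eq:senseA}, $S'_{\lambda,\alpha}(u)$ vanishes on $\mathcal D(-\Delta_\alpha)$, which is dense in $H^1_\alpha$.\par\smallskip

\emph{(iii)$\Rightarrow$(i).} Write $u=f+q\G_\lambda\in L^{p+1}$ with $f\in H^1$, where $q=0$ if $\alpha=\infty$. Taking $\kappa=0$ in \eqref{eq:dS} gives $Lf=N(u)$, which is \eqref{eq:int}. By \eqref{eq:cont}, $u$ tends to $0$ at infinity, satisfies \eqref{eq:bound}, and is locally bounded away from the origin. By (B), it is an admissible solution.\par\smallskip

We have already obtained \eqref{eq:q}, the continuity of $f$, and the regularity of $u$ for $q=0$. If $q\ne0$, then $u$ is unbounded near the origin and has no $\mathcal C^2$ extension. In that case any $\alpha$ for which (ii) or (iii) holds is finite, by the last two implications. Taking $v=\G_\lambda$ in \eqref{eq:dS} then gives $\beta_\alpha(\lambda)q=\int\G_\lambda N(u)=f(0)$.
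\end{proof}

\subsection{The Free Regime}
Here $f$ may be unbounded, and \eqref{eq:cont} is replaced by a pointwise estimate.

\begin{lemma}\label{le:point}
Let $d=3$ and $2\le p<3$, and let $u\in L^p$ solve \eqref{eq:int}. Then $|u|\lesssim1+|q|\Gamma$ almost everywhere in $\R^3$.
\end{lemma}

\begin{proof}
Fix $m>\frac32$ with $(p-1)m<3$, and put $V:=|u|^{p-1}\1_{\{|u|>M\}}$. By \eqref{eq:young}, $V\to0$ in $L^1\cap L^m$ as $M\to\infty$. Since $\Gamma\in L^\infty+L^{m'}$, we can fix $M$ so that
\begin{equation*}
\Gamma*V\le\tfrac14\quad\text{everywhere}.
\end{equation*}
For $w\ge0$ let $Tw:=\Gamma*(Vw)$. The triangle inequality $|x|\le|x-y|+|y|$ can be written as
\begin{equation*}
\Gamma(x-y)\Gamma(y)\le\Gamma(x)\big(\Gamma(x-y)+\Gamma(y)\big).
\end{equation*}
Integration against $V(y)\,dy$ gives $T\Gamma\le\frac12\Gamma$. So $h:=1+|q|\Gamma$ satisfies $Th\le\frac12h$.

Since $|N(u)|\le M^p+V|u|$, $\G_\lambda\in L^1$ and $\G_\lambda\le\Gamma$, equation \eqref{eq:int} gives $|u|\le Kh+T|u|$ for some constant $K$. Let $z:=\max\{|u|-2Kh,0\}$. Then
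\begin{equation*}
|u|\le Kh+T(2Kh+z)\le2Kh+Tz,
\end{equation*}
and hence $z\le Tz$. Multiply by $V$ and use Tonelli's theorem:
\begin{equation*}
\int Vz\le\int V\,Tz=\int Vz\,(\Gamma*V)\le\frac14\int Vz.
\end{equation*}
As $\int Vz\le\|u\|_p^p<\infty$, we get $Vz=0$ almost everywhere. Therefore $z\le Tz=0$, that is, $|u|\le2Kh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}]
We show that (i) and (ii) are both equivalent to
\begin{itemize}
\item[(I)] $u\in L^p$, and \eqref{eq:int} holds for some $q\in\R$.
\end{itemize}
The implication (i)$\Rightarrow$(I) is Proposition \ref{pr:int}.\par\smallskip

\emph{(ii)$\Rightarrow$(I).} Since $u\in L^2$, we have $\int_{B_\eps}|u|\lesssim\eps^{3/2}$. By \eqref{eq:senseB} and Lemma \ref{le:dirac}, there is $q\in\R$ with $L(u-q\G_\lambda)=N(u)\in H^{s-2}$. Thus $u-q\G_\lambda\in H^s\subset L^2\cap L^3$. It follows that $u\in L^p$ and that \eqref{eq:int} holds.\par\smallskip

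\emph{(I)$\Rightarrow$(ii), for all $\alpha\in\R$ and $s\in(\frac12,\frac72-p)$.} Choose $r\in(1,\frac3p)$ with $s<\frac72-\frac3r$. Then $r<\frac32$, and $N(u)\in L^1\cap L^r$ by \eqref{eq:young}, so Lemma \ref{le:res}(ii) gives $u\in H^s_\alpha$. The same inequality between $s$ and $r$ gives the Sobolev embedding $H^{2-s}\hookrightarrow L^{r'}$. By duality $N(u)\in H^{s-2}$, and \eqref{eq:senseB} holds.\par\smallskip

\emph{(I)$\Rightarrow$(i).} By Lemma \ref{le:point}, $u$ is bounded outside every ball $B_\rho$, so it is a classical solution of \eqref{eq:sing} by (B). For $0<\rho\le1$ let $g_\rho:=N(u)\1_{B_\rho}$. Then $N(u)-g_\rho\in L^1\cap L^\infty\subset L^2$, so by (A) the function $f-\G_\lambda*g_\rho$ is bounded and vanishes at infinity. The function $\G_\lambda*g_\rho$ also vanishes at infinity, because $g_\rho\in L^1$ has compact support. Hence so does $u$. Moreover $\Gamma-\G_\lambda$ is bounded, and therefore
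\begin{equation}\label{eq:newton}
f-\Gamma*g_\rho\in L^\infty.
\end{equation}

The function $\Psi$ in \eqref{eq:second} satisfies $r^2\Psi'(r)=-r^{3-p}/(3-p)$, so $-\Delta\Psi=|x|^{-p}$ in $\mathcal D'(\R^3)$. Consequently $\Gamma*(|\cdot|^{-p}\1_{B_\rho})-\Psi$ is harmonic in $B_\rho$, and bounded in $B_{\rho/2}$. Let $m_\rho$ and $M_\rho$ be the infimum and the supremum over $B_\rho^*$ of
\begin{equation*}
|y|^pN(u(y))=N\big(|y|u(y)\big).
\end{equation*}
They are finite by Lemma \ref{le:point}. Since $\Gamma>0$, \eqref{eq:newton} gives
\begin{equation}\label{eq:sandwich}
m_\rho\Psi-C_\rho\le f\le M_\rho\Psi+C_\rho\quad\text{in }B_{\rho/2}^*.
\end{equation}
As $\Psi=o(\G_\lambda)$ at the origin, \eqref{eq:q} follows, and with it \eqref{eq:bound}. This proves (i).\par\smallskip

It remains to check the last assertions. By \eqref{eq:q}, $|y|u(y)\to q/(4\pi)$, so $m_\rho$ and $M_\rho$ both tend to $N(q/(4\pi))$ as $\rho\to0$. Dividing \eqref{eq:sandwich} by $\Psi$, and letting first $x\to0$ and then $\rho\to0$, we obtain \eqref{eq:second}. If $q\ne0$, then $u$ is unbounded near the origin. If $q=0$, then $u$ is bounded by Lemma \ref{le:point}, and $u\in H^2\cap\mathcal C^2(\R^3)$ by \eqref{eq:regular}.
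\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{The range of $s$ in the Trace Regime}
The proof also recovers the regularity recorded in \cite[Remark 3.7]{BNS}. Let $q\ne0$ and let $\alpha$ be given by \eqref{eq:bc}. If $d=2$, or if $d=3$ and $p<\frac32$, then $N(u)\in L^2$ by \eqref{eq:young}, and so $u\in\mathcal D(-\Delta_\alpha)$. If $d=3$ and $\frac32\le p<2$, letting $r\uparrow\frac3p$ in Lemma \ref{le:res}(ii) gives $u\in H^s_\alpha$ for all $s<\frac72-p$.

\subsection{Applications}
In \cite{BNS} the equivalence is combined with the symmetric mountain pass theorem, and with known symmetry and uniqueness results, to study radial, positive and nodal singular solutions. Those deductions are not repeated here. From the equivalence they need only Theorem \ref{th:trace} and the fact, noted above, that $s=2$ is allowed when $d=2$.

\appendix
\section{The inclusion of $H^t$ in $H^t_\alpha$}\label{app}
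Condition (ii) of Theorem \ref{th:free} presupposes that $H^t(\R^3)\hookrightarrow H^t_\alpha(\R^3)$ for $0\le t<\frac32$. This is a small part of the results of \cite{GMS}. We check it directly, so that nothing above depends on them.

We may assume $\alpha\in\R$ and $t>0$. Let $\varphi\in H^t$ have spectral measure $\mu_\varphi$ for $-\Delta_\alpha$, and let $\omega=k^2$ with $k\ge k_0$ and $k_0$ large. The constants below do not depend on $\varphi$. By \eqref{eq:krein},
\begin{equation*}
\mu_\varphi\big([k^2,\infty)\big)\le4\big\|\varphi-\omega(-\Delta_\alpha+\omega)^{-1}\varphi\big\|_2^2
\lesssim\int\frac{|\xi|^4|\widehat\varphi|^2}{(|\xi|^2+k^2)^2}\,d\xi+k\,\langle\G_\omega,\varphi\rangle^2.
\end{equation*}
By the Cauchy--Schwarz inequality with weight $|\xi|^{t+3/2}$,
\begin{equation*}
\langle\G_\omega,\varphi\rangle^2\lesssim k^{-t-1/2}\int\frac{|\xi|^{t+3/2}|\widehat\varphi|^2}{|\xi|^2+k^2}\,d\xi.
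\end{equation*}
For $0<t<\frac32$, the integrals
\begin{equation*}
\int_0^\infty\frac{k^{2t-1}|\xi|^4}{(|\xi|^2+k^2)^2}\,dk\qquad\text{and}\qquad\int_0^\infty\frac{k^{t-1/2}|\xi|^{t+3/2}}{|\xi|^2+k^2}\,dk
\end{equation*}
converge and are constant multiples of $|\xi|^{2t}$. Hence
\begin{equation*}
\|\varphi\|_{H^t_\alpha}^2\lesssim\|\varphi\|_2^2+\int_{k_0}^\infty k^{2t-1}\mu_\varphi\big([k^2,\infty)\big)\,dk\lesssim\|\varphi\|_{H^t}^2.
\end{equation*}

\end{document}
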